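\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{{\!\top}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Time independent Lagrangians and Hamiltonians for coupled damped
linear oscillators: a complete existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single damped linear oscillator is known to have a time independent
Lagrangian and Hamiltonian in every damping regime. We settle the
corresponding local problem for $\ddot x+2A\dot x+Bx=0$, with any number of
degrees of freedom and arbitrary real matrices $A$ and $B$. We prove a
necessary and sufficient algebraic criterion, without any ansatz for the
Lagrangian. Whenever it holds, one set of integral formulas gives a real
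analytic Hamiltonian, the momenta and the Lagrangian. For symmetric mass,
damping and stiffness matrices, the criterion says that the system splits into
uncoupled oscillators and a $\mathcal{PT}$-symmetric block. In the absence of
gain this is exactly the Caughey--O'Kelly condition for classical normal
modes. We also treat gyroscopic and circulatory forces, and classify the
systems whose Lagrangian can be chosen with positive definite Hessian.
\end{abstract}

\noindent\emph{Keywords:} Lagrangian and Hamiltonian mechanics; inverse problem
of the calculus of variations; damped oscillators; normal modes.

\section{Introduction}
\label{sec1}

Chandrasekar, Senthilvelan and Lakshmanan \cite{CSL} showed that the damped
oscillator
\begin{equation}
\ddot x+\alpha\dot x+\lambda x=0 \label{single}
\end{equation}
has a time independent Lagrangian and Hamiltonian for all $\alpha$ and
$\lambda$. Their expressions need no auxiliary variable and hold on suitable
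regions of the phase plane. Most vibrating structures and circuits have more
than one degree of freedom, so it is natural to ask how far this result
reaches.

Here we study the general system
\begin{equation}
\ddot x+2A\dot x+Bx=0,\qquad x\in\R^N, \label{sys}
\end{equation}
where $A$ and $B$ are arbitrary constant real matrices. By a \emph{time
independent Lagrangian} we mean a smooth real function $L(x,v)$, $v=\dot x$, on
a nonempty open subset of $\R^{2N}$, such that
\begin{equation}
\frac{d}{dt}\frac{\partial L}{\partial v}-\frac{\partial L}{\partial x}
=g\,(\ddot x+2A\dot x+Bx),\qquad
g=\frac{\partial^2L}{\partial v\,\partial v},\qquad \det g\neq0 .\label{def}
\end{equation}
By the Legendre transformation, this is locally equivalent to a time
independent Hamiltonian description in which the physical displacements $x$ are
the canonical coordinates.

The result of \cite{CSL} has been extended to nonlinear oscillators
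\cite{Pradeep} and to a scalar linear equation of any order \cite{BGHJ}. The
latter construction uses one canonical pair, so beyond second order it places
part of the initial data in the Hamiltonian as parameters. For coupled systems,
time independent Hamiltonians are known when loss and gain are balanced
\cite{Bateman,BGK,GS}. There are also individual dissipative examples, such as
a charge with friction in a magnetic field \cite{GK}.

More is known when explicit time dependence is allowed. Douglas \cite{Douglas}
solved that problem for $N=2$; see \cite{PMM} for the general theory.
Sarlet, Engels and Bahar \cite{SEB} gave algebraic conditions for linear
systems, and Udwadia and Cho \cite{Udwadia} constructed Lagrangians for several
classes of damped systems. Invariance under time translation can be appended to
the Helmholtz conditions \cite{MGM}, but one must then decide whether the
resulting overdetermined equations have a nonsingular solution. To our
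knowledge this has not been done for (\ref{sys}).

In this paper we decide the question for every $N$, $A$ and $B$, and construct
the Hamiltonian whenever it exists. The existence result of \cite{CSL} is the
case $N=1$. One consequence concerns the standard equation of vibration theory,
\begin{equation}
M\ddot x+C\dot x+Kx=0. \label{MCK}
\end{equation}
\emph{For symmetric $M>0$, $C\geq0$ and $K$, a time independent Lagrangian
exists if and only if $CM^{-1}K=KM^{-1}C$.} This is the condition of Caughey
and O'Kelly \cite{CO}. We also exhibit damped systems that have a time
dependent Lagrangian but no time independent one, which cannot happen for
(\ref{single}).

The paper is arranged as follows. Section \ref{sec2} sets up the algebra and
states the criterion. Section \ref{sec3} constructs the Hamiltonian and the
Lagrangian, and Section \ref{sec4} proves that the criterion is necessary.
Section \ref{sec5} works out the main physical cases, and Section \ref{sec6}
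contains our conclusions. Appendix \ref{appA} compares our formulas with the
known ones for $N=1$. Appendix \ref{appB} proves an algebraic lemma.

\section{Helmholtz conditions and mode functionals}
\label{sec2}

\subsection{Conditions on the Hessian}

We use the notation
\begin{equation}
\Phi=\Phi_0=B-A^2,\qquad \Phi_{k+1}=[A,\Phi_k],\qquad \delta R=A^\T R+RA .
\end{equation}
By the Cayley--Hamilton theorem, the $\Phi_k$ with $k<N^2$ span all the others.
Let
\begin{equation}
W=\{R \text{ real symmetric}: R\Phi_k \text{ is symmetric for all } k\}.
\end{equation}
The identity
\begin{equation}
R\Phi_{k+1}=(\delta R)\Phi_k-\delta(R\Phi_k) \label{rec}
\end{equation}
shows that $\delta W\subset W$.

With $w=v+Ax$, Eq.~(\ref{sys}) becomes
\begin{equation}
\dot x=w-Ax,\qquad \dot w=-Aw-\Phi x. \label{flow}
\end{equation}
We denote this vector field by $X$ and its flow by $\varphi_t$. For a symmetric
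matrix function $R$ put $\omega_R=R_{ij}\,dx^i\wedge dw^j$. Then (\ref{flow})
gives
\begin{equation}
\Lie_X\omega_R=\omega_{XR-\delta R}-(R\Phi)_{ij}\,dx^i\wedge dx^j .\label{lie}
\end{equation}

Suppose that $L$ satisfies (\ref{def}), and let $p=\partial L/\partial v$. The
form $\omega=dx^i\wedge dp_i$ is closed and invariant under $X$. It equals
$\omega_g+\frac12b_{ij}\,dx^i\wedge dx^j$ with $b$ skew. The $dx\wedge dw$ part
of $\Lie_X\omega=0$ reads $Xg-\delta g+b=0$. Its skew part gives $b=0$, and
hence
\begin{equation}
Xg=\delta g. \label{H1}
\end{equation}
The $dx\wedge dx$ part then says that $g\Phi$ is symmetric. If $g\Phi_k$ is
symmetric, so is $X(g\Phi_k)=(\delta g)\Phi_k$, and by (\ref{rec}) so is
$g\Phi_{k+1}$. Using also $d\omega_g=0$, we find
\begin{equation}
g\in W,\qquad \frac{\partial g_{ij}}{\partial x^k}\ \text{ and }\
\frac{\partial g_{ij}}{\partial w^k}\ \text{ are totally symmetric},\label{H2}
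\end{equation}
where $g$ is regarded as a function of $(x,w)$.

These are the Helmholtz conditions in their known two-form version
\cite{CH}, with the algebraic hierarchy of \cite{SEB,Sarlet}. Any invertible
$S\in W$ yields a \emph{time dependent} Lagrangian of the kind studied in
\cite{SEB}, namely
\begin{equation}
\tfrac12w^\T S_tw-\tfrac12x^\T S_t\Phi x,\qquad
S_t=e^{tA^\T}Se^{tA}=e^{t\delta}S. \label{tdep}
\end{equation}
Indeed its Euler--Lagrange expression is $S_t(\dot w+Aw+\Phi x)$. Whether the
time can be eliminated depends on a subspace of $W$, which we now define.

\subsection{The space $E$}

Let $J\subset\C[\xi_1,\dots,\xi_N]$ be the ideal generated by the entries of
\begin{equation}
\xi\xi^\T\Phi_k-\Phi_k^\T\xi\xi^\T,\qquad k=0,1,\dots \label{gen}
\end{equation}
Its nonzero zeros are the common eigenvectors of the $\Phi_k^\T$. For a single
matrix, such ideals are studied in \cite{Abo}. The saturation $J^s$ consists of
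the polynomials $h$ such that $\xi^\gamma h\in J$ for all monomials
$\xi^\gamma$ of sufficiently high degree. We write $J_2$ and $J_2^s$ for the
quadratic forms in these ideals.

A quadratic form $q=q^{ij}\xi_i\xi_j$ pairs with a symmetric matrix through
$\langle q,R\rangle=q^{ij}R_{ij}$. Under this pairing $W$ is the real
annihilator of $J_2$. We define
\begin{equation}
E=\{R\text{ real symmetric}:\langle q,R\rangle=0\text{ for all }q\in J_2^s\}
\subset W .
\end{equation}
Saturations can be computed in finitely many steps with Gr\"obner bases
\cite{Eisenbud}.

By a \emph{mode functional} we mean a finite sum
\begin{equation}
\mu(h)=\sum_r(D_rh)(\zeta_r),\qquad \zeta_r\in\C^N\setminus\{0\},\label{mu}
\end{equation}
where each $D_r$ is a constant coefficient differential operator in $\xi$, and
each term vanishes for all $h\in J$. Evaluation at a common eigenvector is the
simplest example; derivatives allow for Jordan blocks. Functionals of this type
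are familiar from the Ehrenpreis--Palamodov theory \cite{Palamodov}. If
$q\in J$ and $h$ is holomorphic near the $\zeta_r$, then $\mu(qh)=0$, because in
each term $h$ may be replaced by a Taylor polynomial.

Finally, let $W_3$ be the space of real totally symmetric tensors $T_{ijk}$ such
that the matrix $T(e)=(T_{ijk}e^k)$ lies in $W$ for all $e\in\R^N$. Let
$F\subset W$ be the span of these matrices $T(e)$. We need four properties.

\medskip\noindent
(a) \emph{We have $\delta E\subset E$. If a real matrix $c$ commutes with all
$\Phi_k$, then $c^\T Ec\subset E$.}

Suppose that $c$ is invertible and $c^\T Wc=W$. Then the substitution
$\xi\mapsto c^\T\xi$ preserves $J_2$, hence $J$ and $J^s$, and so $c^\T Ec=E$.
Taking $c=e^{tA}$ and differentiating gives the first claim. The same
observation gives the second claim for invertible $c$. For singular $c$, apply
it to $c+\epsilon$ and let $\epsilon\to0$.

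\medskip\noindent
(b) \emph{A real symmetric matrix lies in $E$ if and only if it equals
$\mu(\xi\xi^\T)$ for a mode functional $\mu$.}

Fix $m$ such that $\xi^\gamma J_2^s\subset J$ whenever $|\gamma|=m$. Near
$\zeta_r$ some coordinate $\xi_i$ is nonzero, and $q=(\xi_i^mq)\xi_i^{-m}$. Hence
every $\mu$ annihilates $J^s_2$, which proves one direction.

The matrices $\mu(\xi\xi^\T)$ form a complex vector space. For the converse it
is therefore enough to find, for each quadratic form $q\notin J^s$, a $\mu$ with
$\mu(q)\ne0$. The ideal $\{h:hq\in J\}$ contains no power of
$(\xi_1,\dots,\xi_N)$, so by the Nullstellensatz it has a zero $\zeta\neq0$.
Thus $q$ is nonzero in the local ring of $\C[\xi]/J$ at $\zeta$. In a Noetherian
local ring the powers of the maximal ideal have zero intersection (Krull's
theorem \cite{Eisenbud}). Hence $q\notin J+\mathfrak m_\zeta^n$ for some $n$,
where $\mathfrak m_\zeta$ is the ideal of $\zeta$. A linear functional that
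annihilates $J+\mathfrak m_\zeta^n$ but not $q$ is the required $\mu$.

\medskip\noindent
(c) \emph{Every $Q\in E$ equals $T(e)$ for some $T\in W_3$ and $e\in\R^N$. In
particular $E\subset F$. Moreover $Q[\Phi_j,\Phi_k]=0$ for all $j,k$.}

Write $Q=\mu(\xi\xi^\T)$, choose a real $e$ with all $\zeta_r\cdot e\neq0$, and
put $T_{ijk}=\re\mu\big(\xi_i\xi_j\xi_k/(\xi\cdot e)\big)$. Then $T\in W_3$ and
$T(e)=Q$. Viewing $T$ as a trilinear form, we may move any $\Phi_k$ from one
argument to another. Therefore
\[
T(\Phi_j\Phi_ku,u',e)=T(u,\Phi_ju',\Phi_ke)=T(\Phi_k\Phi_ju,u',e).
\]
This last step is Harrison's argument that the centre of a cubic form is
commutative \cite{Harrison}.

\medskip\noindent
(d) \emph{Let $G$ be a smooth $W$-valued function on a ball in $\R^N$, with
$\partial_kG_{ij}$ totally symmetric. Then all derivatives of $G$ of order $m$
lie in $E$, so that $G$ is a polynomial modulo $E$.}

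By the symmetry, $\partial^\gamma G_{ij}$ depends only on the monomial
$\xi^\gamma\xi_i\xi_j$. At each point we thus obtain a linear functional on
forms of degree $m+2$, which sends $\xi^\gamma q$ to
$\langle q,\partial^\gamma G\rangle$. It vanishes on the forms of that degree in
$J$, since $G$ takes values in $W$. These forms include $\xi^\gamma q$ for all
$q\in J_2^s$ and $|\gamma|=m$, which proves the claim.

\subsection{The criterion}

\noindent\textbf{Theorem.} \emph{Let $A$ and $B$ be any real $N\times N$
matrices. Equation (\ref{sys}) has a time independent Lagrangian on some
nonempty open set if and only if there is a real symmetric matrix $S$ with}
\begin{equation}
\det S\neq0,\qquad S\Phi=\Phi^\T S,\qquad A^\T S+SA\in E. \label{crit}
\end{equation}
\emph{In that case a real analytic Lagrangian and Hamiltonian, given by
(\ref{Ham})--(\ref{Lag}), exist near every point $(x_0,v_0)$ with $v_0$ outside
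a finite union of proper subspaces. The possible signatures of the Hessian $g$
are exactly the signatures of the solutions $S$.}

\medskip
By (\ref{rec}) and induction, every solution of (\ref{crit}) lies in $W$. The
last two conditions in (\ref{crit}) are linear in $S$. Once $E$ is known, one
only has to check whether the determinant vanishes identically on their
solution space.

\section{Hamiltonian description of the coupled system}
\label{sec3}

Let $S$ satisfy (\ref{crit}). By (b) we can write $\delta S=\mu(\xi\xi^\T)$. We
introduce the quadratic function
\begin{equation}
H_S=\tfrac12w^\T Sw+\tfrac12x^\T S\Phi x-w^\T SAx
\end{equation}
and, for $\xi\in\C^N$,
\[
\beta=(\xi\cdot w)\,\xi\cdot dx,\qquad \sigma=-d\beta=\omega_{\xi\xi^\T},
\qquad f=\iota_X\beta=(\xi\cdot v)(\xi\cdot w).
\]
Since $\iota_X\omega_S=(w-Ax)^\T S\,dw+(Aw+\Phi x)^\T S\,dx$, we have
\begin{equation}
\iota_X\omega_S=dH_S+w^\T(\delta S)\,dx=dH_S+\mu(\beta). \label{defect}
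\end{equation}
The last term prevents $H_S$ from being a Hamiltonian. We shall cancel it by
giving each mode its own clock.

\subsection{The clocks}

Choose $z_0=(x_0,v_0)$ with $\zeta_r\cdot v_0\neq0$ for all $r$. Let $x(t)$,
$v(t)$ and $w(t)$ denote the solution that starts at $z$. They are linear in $z$
and entire in $t$. By the implicit function theorem, the conditions
\begin{equation}
\xi\cdot\big(x(\tau)-x_0\big)=0,\qquad \tau(\xi,z_0)=0 \label{clock}
\end{equation}
define a holomorphic function $\tau(\xi,z)$ near each $(\zeta_r,z_0)$. It is the
time, possibly complex, at which the coordinate $\xi\cdot x$ passes its
reference value. It depends only on $\xi$ and the present state $z$.

For a differential form $\theta$ on phase space with polynomial coefficients,
put
\[
\I\theta=\int_0^{\tau}\varphi_t^*\theta\;dt,\qquad
\theta_\tau=(\varphi_t^*\theta)\big|_{t=\tau},
\]
where we integrate the coefficients at fixed $z$. As for the homotopy operator
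of the Poincar\'e lemma,
\begin{equation}
d\I\theta=\I d\theta+d\tau\wedge\theta_\tau,\qquad
\iota_X\I\theta=\I\iota_X\theta,\qquad
\I\Lie_X\theta=\theta_\tau-\theta. \label{rules}
\end{equation}
Differentiating (\ref{clock}) in $z$ gives
$(\xi\cdot dx)_\tau=-(\xi\cdot v(\tau))\,d\tau$. Consequently
$d\tau\wedge\sigma_\tau=0$ and $\beta_\tau=-f_\tau\,d\tau$. Using
$\iota_X\sigma=df-\Lie_X\beta$, we obtain from (\ref{rules})
\begin{equation}
d\I\sigma=0,\qquad
\iota_X\I\sigma=d\I f-f_\tau\,d\tau-\beta_\tau+\beta=d\I f+\beta.\label{key}
\end{equation}

\subsection{Hamiltonian, momenta and Lagrangian}

For real $z$ near $z_0$ define $\omega=\omega_S-\re\mu(\I\sigma)$ and
\begin{equation}
H=H_S-\re\,\mu\!\left(\int_0^{\tau}
\big(\xi\cdot v(t)\big)\big(\xi\cdot w(t)\big)\,dt\right).\label{Ham}
\end{equation}
Here $\mu$ acts on the whole $\xi$-dependence, including that of $\tau$. It
commutes with $d$ and $\iota_X$. Equations (\ref{defect}) and (\ref{key})
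therefore give $d\omega=0$ and $\iota_X\omega=dH$.

It remains to show that the $x^i$ can serve as canonical coordinates for
$\omega$. Put $R_s=e^{-sA^\T}\xi\xi^\T e^{-sA}$. By (\ref{lie}),
\[
\frac{d}{ds}\,\varphi_{t-s}^*\,\omega_{R_s}
=\varphi_{t-s}^*\big((R_s\Phi)_{ij}\,dx^i\wedge dx^j\big).
\]
Now
\[
R_s\Phi=e^{-sA^\T}\Big(\sum_k\frac{(-s)^k}{k!}\,\xi\xi^\T\Phi_k\Big)e^{-sA},
\]
so the skew part of $R_s\Phi$ has its entries in $J_2$. Integrating from $s=0$
to $s=t$, we see that $\varphi_t^*\sigma-\omega_{R_t}$ is a finite sum of
elements of $J_2$ multiplied by forms that are entire in $t$. After a further
integration from $0$ to $\tau$ these factors are holomorphic in $\xi$, so $\mu$
annihilates the sum. Hence $\omega=\omega_g$ with
\begin{equation}
g=S-\re\,\mu\!\left(\int_0^{\tau}e^{-tA^\T}\xi\xi^\T e^{-tA}\,dt\right).
\label{Hess}
\end{equation}
This matrix is symmetric, and $g(z_0)=S$ by (\ref{clock}). Thus $g$ is
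invertible near $z_0$, with the signature of $S$.

Since $d\omega_g=0$, the derivatives in (\ref{H2}) are totally symmetric. With
$w_0=v_0+Ax_0$, define
\begin{equation}
p=\int_0^1g\big(x,w_0+s(w-w_0)\big)(w-w_0)\,ds,\qquad L=p\cdot v-H.\label{Lag}
\end{equation}
The symmetries imply that $\partial p/\partial w=g$ and that
$\partial p/\partial x$, at fixed $w$, is symmetric. Thus
$\omega=dx^i\wedge dp_i$, and $(x,p)$ are coordinates near $z_0$. The relation
$\iota_X\omega=dH$ says that (\ref{flow}) coincides with the canonical equations
\[
\dot x=\frac{\partial H}{\partial p},\qquad
\dot p=-\frac{\partial H}{\partial x}.
\]
It follows that $dL=p\cdot dv+(Xp)\cdot dx$, which gives (\ref{def}).
\emph{The criterion (\ref{crit}) is therefore sufficient.}

The restriction to a part of phase space, already present in \cite{CSL}, cannot
be avoided. If a Lagrangian is regular at the equilibrium, then (\ref{H1}) gives
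$\delta g(0)=0$, and so $\tr A=0$.

\section{Necessity of the criterion}
\label{sec4}

Let $L$ be any time independent Lagrangian. We restrict it to a product of balls
in the variables $(x,w)$ around a point $z_0$, and put $S_0=g(z_0)$. Although
this domain need not contain the equilibrium, part of $g$ extends to it.

By (\ref{H2}), property (d) applies to $g$ in $x$ and in $w$ separately. Hence
the class $\bar g$ of $g$ in $W/E$ is a polynomial in $(x,w)$, and it extends to
all of $\R^{2N}$. By (a), $\delta$ acts on $W/E$. Equation (\ref{H1}) gives the
polynomial identity $X\bar g=\delta\bar g$, which must hold everywhere. Since
$X$ vanishes at the origin,
\begin{equation}
\delta\bar g(0)=0. \label{origin}
\end{equation}

Again by (\ref{H2}), the first derivatives of $g$ lie in $F$. So the polynomial
$\bar g$ is constant modulo $F/E$. Consequently $\bar g(0)$ has a representative
$S_1\in S_0+F$, and (\ref{origin}) says that $\delta S_1\in E$.

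The matrix $S_1$ may be singular. This is repaired by the following result,
proved in Appendix \ref{appB}.

\medskip\noindent
\textbf{Lemma.} \emph{If $S_0\in W$ is invertible and $S_1\in S_0+F$, then
$S_1+E$ contains an invertible matrix $S$ with the signature of $S_0$.}

\medskip
This $S$ lies in $W$, and $\delta S\in E$ by (a). So it satisfies (\ref{crit})
and has the signature of $g(z_0)$. \emph{This completes the proof of the
Theorem.}

\section{Explicit forms of the criterion}
\label{sec5}

The existence problem is unchanged by a linear change of the coordinates $x$,
and we use such changes freely. Let $Z$ be the common kernel of the matrices in
$E$. For $Q\in E$ we have $Q\Phi=\Phi^\T Q$ and $QA=\delta Q-A^\T Q$. Hence $Z$
is invariant under $\Phi$ and $A$. We shall use the following observation twice.

\medskip\noindent
(e) \emph{If $\Phi$ is symmetric and $Z^\perp$ is invariant under $A$, then $A$
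and $\Phi$ commute on $Z^\perp$.}

Indeed, $[\Phi,[A,\Phi]]$ preserves $Z^\perp$, and by (c) its range lies in $Z$.
So it vanishes on $Z^\perp$. Commutation with a diagonalizable matrix is a
diagonalizable operator, and such an operator has the same kernel as its square.
Hence $[A,\Phi]=0$ on $Z^\perp$.

\subsection{Case 1: symmetric mass, damping and stiffness}

Consider (\ref{MCK}) with symmetric matrices and $M>0$. At first we allow $C$ to
be indefinite, so that there may be gain. In the coordinates $M^{1/2}x$, both $A$
and $B$ are symmetric. Let $V_c$ be the span of their common eigenvectors, and
let $V_n=V_c^\perp$. Both spaces are invariant under $A$ and $B$. By (e) we have
$Z^\perp\subset V_c$, that is, $V_n\subset Z$.

Suppose that $S$ satisfies (\ref{crit}). Then $S$ commutes with $\Phi$, and
$ASu=-SAu$ for $u\in V_n$. Let $Ae=ae$ and $\Phi e=\nu e$, and let $e'$ be the
orthogonal projection of $Se$ on $V_n$. Then $\Phi e'=\nu e'$, and for
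$u\in V_n$,
\[
u\cdot Ae'=SAu\cdot e=-ASu\cdot e=-a\,u\cdot e' .
\]
Thus $Ae'=-ae'$. As $V_n$ contains no common eigenvector, $e'=0$. So $S$
preserves $V_c$, and hence also $V_n$. The matrix
$P=\operatorname{sign}(S|_{V_n})$ is an odd polynomial in $S|_{V_n}$. On $V_n$ it
therefore satisfies
\begin{equation}
P=P^\T=P^{-1},\qquad PAP=-A,\qquad PBP=B. \label{PT}
\end{equation}
This is $\mathcal{PT}$ symmetry: the block is invariant under
$x(t)\mapsto Px(-t)$.

Conversely, suppose that the system is an orthogonal sum of scalar oscillators
and a block obeying (\ref{PT}). Let $e_r$ be the orthonormal modes of the scalar
oscillators, with $Ae_r=a_re_r$. Each $e_r$ is a zero of $J$. For $S=1\oplus P$
we get $\delta S=\sum_r2a_re_re_r^\T\in E$, so (\ref{crit}) holds.

\emph{Thus a symmetric system has a time independent Lagrangian if and only if
it is an orthogonal sum of oscillators (\ref{single}) and a
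$\mathcal{PT}$-symmetric block,} where either part may be absent. The mechanism
of \cite{CSL} and the balance of loss and gain in \cite{Bateman,BGK} together
exhaust all possibilities in this class.

If $C\geq0$, then (\ref{PT}) forces $A=0$ on $V_n$. Any eigenvector of $B$ in
$V_n$ would then be a common eigenvector, so $V_n=0$. \emph{For $C\ge0$ the
criterion is therefore $AB=BA$, that is, $CM^{-1}K=KM^{-1}C$.}

\subsection{Case 2: damping with gyroscopic and circulatory forces}

Now let $M$ be symmetric and positive definite, let $C+C^\T>0$, and let $K$ be
arbitrary. The eigenvalues of $A$ have positive real parts, so $\delta$ is
invertible. By (a), condition (\ref{crit}) then says that $E$ contains an
invertible matrix. By (c), such a matrix has the form $T(e)$. Conversely, an
invertible $T(e)$ lies in $E$, by Step 1 of Appendix \ref{appB} with $S_0=T(e)$.

\emph{Hence a time independent Lagrangian exists if and only if there is a real
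cubic form $h$ whose Hessian satisfies $\det h''\not\equiv0$ and
$h''\Phi_k=\Phi_k^\T h''$ for all $k$.} For the time dependent Lagrangian
(\ref{tdep}), a quadratic form with these properties is enough.

By (c), the criterion forces $[\Phi,[A,\Phi]]=0$. If $\Phi$ is diagonalizable
over $\C$, this gives $AB=BA$, as in (e).

On the other hand, $AB=BA$ is sufficient for any real $A$ and $B$. In that case
$\Phi_k=0$ for $k\geq1$. By the rational canonical form, $\R^N$ is a sum of
algebras $\R[s]/(\chi)$ on which $\Phi$ acts as multiplication by $s$. On each
summand let $T(u,u',u'')$ be the coefficient of $s^{\deg\chi-1}$ in $uu'u''$
reduced modulo $\chi$. The sum of these tensors lies in $W_3$, and $T(e)$ is
invertible when $e$ is the sum of the units. So $S=T(e)$ lies in $E$ and
satisfies (\ref{crit}).

\emph{Thus, in the present case, if $B-A^2$ is diagonalizable the criterion is
exactly $AB=BA$.}

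\subsection{Case 3: positive definite Hessian}

Let $A$ and $B$ be arbitrary, and require the Legendre condition $g>0$. By the
Theorem we may take $S>0$, and we choose coordinates in which $S=1$. Then $\Phi$
is symmetric and $A+A^\T\in E$. So $A^\T=-A$ on $Z$, and $Z^\perp$ is invariant
under $A$. By (e), $Z^\perp$ splits into $A$-invariant eigenspaces of $\Phi$. The
system is therefore a direct sum of blocks of the two types
\begin{align}
&\ddot x+2A\dot x+Bx=0, && A^\T=-A,\quad B^\T=B,\label{t1}\\
&\ddot x+2A\dot x+(A^2+\nu)x=0, && A\text{ arbitrary},\quad \nu\in\R.\label{t2}
\end{align}
Conversely, $S=1$ solves (\ref{crit}) for each block. For (\ref{t1}) we have
$\delta S=0$. For (\ref{t2}) we have $J=0$, so $E$ contains all symmetric
matrices. The Lagrangians of the blocks can then be added.

\emph{Thus a time independent Lagrangian with $g>0$ exists if and only if a
linear change of coordinates splits (\ref{sys}) into blocks (\ref{t1}) and
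(\ref{t2}).}

\subsection{Case 4: two degrees of freedom}

For $N=2$ each $\Phi_k$ contributes one generator to (\ref{gen}), and this
generator vanishes exactly when $\Phi_k$ is scalar.

If $[\Phi,\Phi_1]=0$, all the $\Phi_k$ lie in the span of $1$ and $\Phi$. Then $J$
is zero or principal, so $J^s=J$ by unique factorization, and $E=W$. This space
has dimension at least two. It contains an invertible matrix, because the
singular symmetric $2\times2$ matrices form a cone that contains no plane. So
(\ref{crit}) has a solution.

If $[\Phi,\Phi_1]\neq0$, then $\dim W\leq1$. A solution $S$ of (\ref{crit}) must
span $W$, and $S\notin E$ by (c). So $E=0$ and $\delta S=0$, and (\ref{tdep}) is
already independent of time.

\emph{Thus for $N=2$ a time independent Lagrangian exists if and only if
$[\Phi,[A,\Phi]]=0$ or a quadratic time independent Lagrangian exists.}

As an example, consider
\begin{equation}
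\begin{aligned}
\ddot x_1+2a_1\dot x_1+(\nu+a_1^2)x_1+\kappa_1x_2&=0,\\
\ddot x_2+2a_2\dot x_2+(\nu+a_2^2)x_2+\kappa_2x_1&=0.
\end{aligned}\label{ex}
\end{equation}
The matrix $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ lies in
$W$. So for all values of the parameters there is the Lagrangian
\[
e^{(a_1+a_2)t}\Big[(\dot x_1+a_1x_1)(\dot x_2+a_2x_2)-\nu x_1x_2
-\tfrac12(\kappa_2x_1^2+\kappa_1x_2^2)\Big].
\]
Here $\delta S=(a_1+a_2)S$ and
$[\Phi,\Phi_1]=2\kappa_1\kappa_2(a_2-a_1)\operatorname{diag}(1,-1)$.
\emph{Hence (\ref{ex}) has a time independent Lagrangian if and only if
$\kappa_1\kappa_2(a_1^2-a_2^2)=0$.}

For one-way coupling, $\kappa_2=0\ne\kappa_1$, the system cannot be decoupled,
and $AB\neq BA$ if $a_1\neq a_2$. Nevertheless Section \ref{sec3} applies. We
have $J=(\xi_1^2)$, and we can take
$\mu(h)=(a_1+a_2)\,(\partial h/\partial\xi_1)(0,1)$. With $x_0=0$,
Eq.~(\ref{Hess}) gives
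\[
g_{11}=0,\qquad g_{12}=e^{-(a_1+a_2)\tau},\qquad
g_{22}=(a_1+a_2)\,e^{-2a_2\tau}\,\frac{x_1(\tau)}{v_2(\tau)},
\]
where $\tau$ is defined by $x_2(\tau)=0$. This example shows why derivatives are
needed in (\ref{mu}).

\section{Conclusions}
\label{sec6}

We have determined all systems $\ddot x+2A\dot x+Bx=0$ that admit a time
independent Lagrangian and Hamiltonian description in their own coordinates.
The answer is the algebraic condition (\ref{crit}). When it holds, the
Hamiltonian is a quadratic energy corrected by the work done on each mode since
that mode passed a reference position. The same formulas cover all damping
regimes, complex modes and Jordan blocks. When it fails, no smooth regular time
independent Lagrangian exists on any open set. In particular, the property found
in \cite{CSL} for one oscillator extends to a passive symmetric system exactly
when that system has classical normal modes. Our results are classical and local
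in phase space. We have not studied the maximal domains of the Hamiltonians or
their quantization.

\appendix

\section{Comparison with the single oscillator}
\label{appA}

For $N=1$ we have $J=0$, so (\ref{crit}) holds with $S=1$ for all $\alpha$ and
$\lambda$. Take $\mu(h)=\alpha h(1)$ and $x_0=0$, so that $x(\tau)=0$. By
(\ref{defect}), $XH_S=-\alpha vw$. Hence (\ref{Ham}) is the value of $H_S$ at
time $\tau$, namely $\frac12v(\tau)^2$. The quantity $v^2+\alpha xv+\lambda x^2$
varies as $e^{-\alpha t}$ along solutions, so
\[
g=e^{-\alpha\tau},\qquad
H=\tfrac12\big(v^2+\alpha xv+\lambda x^2\big)e^{-\alpha\tau}.
\]
Thus $g$ is Bateman's factor $e^{\alpha t}$ \cite{Bateman}, with $t$ replaced by
the time elapsed since the crossing of $x=0$. Up to a constant factor, $H$ is the
integral of L\'opez and L\'opez quoted in Appendix A of \cite{CSL}. The integrals
of \cite{CSL} for the three damping regimes are expressed there as functions of
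it. For $N=1$ our construction therefore reproduces a known integral; the new
results concern $N\geq2$.

\section{Proof of the Lemma}
\label{appB}

Put $\mathcal W=S_0^{-1}W$, $\mathcal E=S_0^{-1}E$ and $\mathcal F=S_0^{-1}F$.
The space $\mathcal W$ consists of the real matrices $c$ that commute with all
$\Phi_k$ and satisfy $c^\T S_0=S_0c$. It contains every real polynomial in any of
its elements, and hence the inverses of its invertible elements.

For $c\in\mathcal W$ and $T\in W_3$, the tensor
$T^c=T(c\,\cdot,c\,\cdot,c\,\cdot)$ satisfies
\begin{equation}
T^c(e)=c^\T\,T(ce)\,c, \label{Tc}
\end{equation}
so $T^c\in W_3$. This gives $c^\T Fc\subset F$ for invertible $c$, and by
continuity for all $c\in\mathcal W$. Together with (a), it shows that
$\mathcal E$ and $\mathcal F$ are stable under $b\mapsto cbc$. Replacing $c$ by
$1+c$ shows that they are also stable under $b\mapsto cb+bc$. In particular, if
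$b\in\mathcal W$ and $b^k$ lies in one of these spaces, so do all higher powers
of $b$.

\medskip\noindent
\emph{Step 1. If $\ell=S_0^{-1}T(e)$ with $T\in W_3$, then $\ell^k\in\mathcal E$
for all large $k$.}

The map $y=u+\frac12S_0^{-1}T(u)u$ has Jacobian $1+S_0^{-1}T(u)$, so it has an
analytic inverse $u(y)$ near $0$. The matrix
\[
G(y)=\frac{\partial(S_0u)}{\partial y}=S_0\big(1+S_0^{-1}T(u)\big)^{-1}
\]
lies in $W$. As it is a symmetric Jacobian, $\partial_kG_{ij}$ is totally
symmetric. By (d), $G$ is a polynomial in $y$ modulo $E$, and hence also a
polynomial in $u$ modulo $E$. On the line $u=se$ it equals
$\sum_k(-s)^kS_0\ell^k$. So all but finitely many of these coefficients lie in
$E$.

\medskip
Now choose an idempotent $\pi\in\mathcal E$ of maximal rank, possibly zero, and
put $\rho=1-\pi\in\mathcal W$.

\medskip\noindent
\emph{Step 2. If $b=\rho b\rho$ and $b^k\in\mathcal E$ for all large $k$, then
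$b$ is nilpotent.}

Let $\pi'$ be the spectral projection of $b$ belonging to all its nonzero
eigenvalues. It is a real polynomial in $b$ without constant term. Since
$\pi'=(\pi')^k$ for all $k\ge1$, it lies in $\mathcal E$. Also
$\pi\pi'=\pi'\pi=0$, so $\pi+\pi'$ is an idempotent in $\mathcal E$. Maximality
of the rank gives $\pi'=0$.

\medskip\noindent
\emph{Step 3. For every $b\in\mathcal F$, the matrix $\rho b\rho$ is nilpotent.}

The space $\mathcal F$ is spanned by the matrices $b=S_0^{-1}T(e)$ with
$\rho e=e$ or $\pi e=e$. In the first case put $T'=T^\rho$. In the second put
$T'=\frac{d}{ds}T^{\rho+s\pi}\big|_{s=0}$. In both cases $T'\in W_3$, and
(\ref{Tc}) gives $\rho b\rho=S_0^{-1}T'(e)$. By Steps 1 and 2 this matrix is
nilpotent. By linearity, $\tr(\rho b\rho)=0$ for every $b\in\mathcal F$. Applying
this to $(\rho b\rho)^k\in\mathcal F$ shows that all positive powers of
$\rho b\rho$ are traceless, which proves the claim.

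\medskip\noindent
\emph{Step 4. Choice of $S$.}

Let $b=S_0^{-1}(S_1-S_0)\in\mathcal F$. As a polynomial in $s$,
$\det(1+tb+s\pi)$ has degree at most $\operatorname{rank}\pi$. The coefficient of
that power is the determinant of $1+t\rho b\rho$ on the range of $\rho$, which
equals $1$ by Step 3. We can therefore fix $s>0$ so large that
$1+tb+s\pi$ is invertible for all $t\in[0,1]$. Put
\[
S=S_0(1+b+s\pi)=S_1+sS_0\pi\in S_1+E .
\]
The paths $S_0(1+ts\pi)$ and $S_0(1+tb+s\pi)$, $0\le t\le1$, together join $S_0$
to $S$ through invertible symmetric matrices. So $S$ is invertible and has the
signature of $S_0$. This proves the Lemma.

\end{document}
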